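# Approximation of relaxed Dirichlet problems with a uniform and optimal rate

Claude

*Autonomous unpublished manuscript*

## Introduction

Let $\Omega$ be a bounded open subset of $\mathbf R^n$, $n\ge2$, and let $L=-\operatorname{div}(A\nabla\,\cdot)$ be a symmetric, uniformly elliptic operator with measurable coefficients. The relaxed Dirichlet problems of Dal Maso and Mosco [9], [10] are the problems

$$Lu+\mu u=f\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega, \tag{0.1}$$

where $\mu$ runs over the class $\mathcal M_0(\Omega)$ of nonnegative Borel measures, possibly not locally finite, which vanish on sets of capacity zero. They are precisely the limits of classical problems

$$Lu_h=f\ \text{ in }\Omega_h,\qquad u_h=0\ \text{ on }\partial\Omega_h, \tag{0.2}$$

posed in open sets $\Omega_h\subseteq\Omega$.

Building on the method of Cioranescu and Murat [6], Dal Maso and Malusa [8] showed that, when $\mu$ is a Radon measure, $\Omega_h$ can be obtained by removing one ball from each cube $Q_h^i\subset\subset\Omega$ of a grid of side $1/h$. The ball is concentric with the cube and has relative capacity $\mu(Q_h^i)$. Their theorem gives no rate. Moreover, no rule based on the numbers $\mu(Q_h^i)$ can cover all of $\mathcal M_0(\Omega)$, because a Dirichlet condition on a dense union of balls of very small total capacity gives infinite mass to every cube. Other constructive approximations can be found in [4] and in [3], where infinite measures are allowed. The error estimates known to us concern periodic holes [14], [15], potentials in $L^p$ [13], or the regime in which the solutions tend to zero [18].

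We prove here that the geometry of [8], with different radii, approximates *every* $\mu\in\mathcal M_0(\Omega)$ at a rate which *does not depend on* $\mu$. Let $x_h^i$ be the centre of $Q_h^i$, and let
$$U_h^i=\{x:\ 1/(4h)<|x-x_h^i|<1/(3h)\}.$$
Let $w_\mu$ and $w_h$ be the solutions of (0.1) and (0.2) with $f=1$. We choose the radii in $[0,1/(4h)]$ so that

$$\operatorname*{ess\,inf}_{U_h^i}\,(w_h-w_\mu)=0\qquad\text{whenever } Q_h^i\subset\subset\Omega. \tag{0.3}$$

This system always has a solution, and then $u_h\to u$ in $L^2(\Omega)$ for every $f\in H^{-1}(\Omega)$. If $\Omega$ satisfies a capacity density condition, for instance if it is Lipschitz, then

$$\|u_h-u\|_{L^2(\Omega)}\le C\,h^{-\beta}\,\|f\|_{L^2(\Omega)}, \tag{0.4}$$

where $C$ and $\beta>0$ are independent of $\mu$. For Hölder continuous coefficients, and in particular for the Laplacian, $\beta=1$ (Theorem 2.8).

We also show that these statements are sharp in three respects (Remark 2.9 and Theorem 2.11).

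- The order $h^{-1}$ is optimal for every $\Omega$ and every Hölder continuous $A$, even for a single measure $\mu$ and even if the centres move freely in the cubes.
- For measurable coefficients no exponent independent of the ellipticity is possible.
- Some condition on $\partial\Omega$ is necessary for (0.4).

Unlike the radii in [8], ours solve a finite coupled system and are not given by a formula. We do not determine the best exponent for measurable coefficients.

The description of $\mu$ by means of $w_\mu$ is due to Dal Maso and Garroni [7] and to Dal Maso and Toader [11]. We combine it with the two-phase monotonicity formulas of [1], [5], [17], which give a bound for the oscillation of $u/w_\mu$ valid for all $\mu$. This yields a stability theorem for the resolvents (Theorem 2.5), whose hypothesis is a consequence of (0.3).

## 1. Notation and preliminaries

The matrix $A(x)$ is symmetric and, for some $\alpha\in(0,1]$,

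$$\alpha|\xi|^2\le A(x)\xi\cdot\xi\le\alpha^{-1}|\xi|^2. \tag{1.1}$$

We write $\operatorname{cap}(K,B)$ for the harmonic capacity of $K$ in $B$, and q.e. for quasi everywhere. Sobolev functions are taken quasi continuous.

For $\mu\in\mathcal M_0(\Omega)$ and $f\in H^{-1}(\Omega)$, let $R_\mu f$ be the unique $u\in H^1_0(\Omega)\cap L^2_\mu(\Omega)$ such that
$$\int_\Omega A\nabla u\cdot\nabla v\,dx+\int_\Omega uv\,d\mu=\langle f,v\rangle$$
for all $v$ in the same space. A sequence $\{\mu_h\}$ *$\gamma^L$-converges* to $\mu$ if $R_{\mu_h}f\to R_\mu f$ in $L^2(\Omega)$ for every $f\in H^{-1}(\Omega)$.

The measure $\infty_E$ is $+\infty$ on the sets which meet $E$ in positive capacity, and $0$ on the others. We put $R_E=R_{\infty_E}$. If $E\cap\Omega$ is closed in $\Omega$, this is the solution operator of the Dirichlet problem in $\Omega\setminus E$. Operator norms are taken in $L^2$, and $\|f\|$ is the $L^2$ norm of $f$.

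**Definition 1.1** The set $\Omega$ satisfies the *capacity density condition* if there is $\kappa>0$ such that
$$\operatorname{cap}\big(\overline B_\rho(y)\setminus\Omega,\,B_{2\rho}(y)\big)\ge\kappa\rho^{n-2}\qquad\text{for all } y\notin\Omega,\ 0<\rho\le1 .$$

It is convenient to regard $\Omega$ as a subset of a torus $\mathbf T=\mathbf R^n/T\mathbf Z^n$, where $T$ is the first integer larger than $2\operatorname{diam}\Omega+20$. We extend $A$ to $\mathbf T$, preserving (1.1) and, if it is assumed, Hölder continuity. Functions in $H^1_0(\Omega)$ are extended by zero. Unless otherwise indicated, integrals are over $\mathbf T$, and $|x-y|$ is the distance in $\mathbf T$.

The positive constants $c$, $C$ may change from line to line. In the upper estimates they depend only on $n$, $\alpha$, $\operatorname{diam}\Omega$ and, where these are assumed, on $\kappa$ and on the Hölder exponent and norm of $A$.

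Let $w_\mu=R_\mu1$. By the comparison principle ([9], Theorem 2.10) there is a constant $M$, independent of $\mu$, such that

$$0\le w_\mu\le M-1,\qquad |R_\mu f|\le\|f\|_\infty\,w_\mu . \tag{1.2}$$

We introduce the convex set
$$\mathcal K=\{w\in H^1(\mathbf T):\ 0\le w\le M,\ Lw\le1\},$$
and denote by $\mathcal K_+$ the set of its elements with positive essential infimum. For $w\in\mathcal K$, the distribution $\nu_w=1-Lw$ is a nonnegative measure in $H^{-1}(\mathbf T)$ of total mass $|\mathbf T|$. The set $\mathcal K$ is bounded in $H^1(\mathbf T)$. It contains $w_\mu$, as one sees by testing the equation of $w_\mu$ with $\min\{\varphi,kw_\mu\}$, where $\varphi\ge0$ is smooth on $\mathbf T$, and letting $k\to\infty$.

**Definition 1.2** For $w\in\mathcal K_+$ and $f\in L^2(\mathbf T)$ we set $S_wf=w\phi$, where $\phi\in H^1(\mathbf T)$ is the solution of

$$\int w^2A\nabla\phi\cdot\nabla\eta+\int w\phi\eta=\int wf\eta\qquad\forall\eta\in H^1(\mathbf T). \tag{1.3}$$

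The operator $S_w$ is symmetric. If $f$ is bounded, then $\phi$ is continuous by De Giorgi's theorem. By the $L^q$–$L^\infty$ estimate and the maximum principle, $\phi(x)=\int K_xf$, where $K_x\in L^1(\mathbf T)$, $K_x\ge0$, and $\int K_x=1$.

For $0<s\le1$ let $P_s=(1+s^2L)^{-1}$ on $\mathbf T$. It has a symmetric, lower semicontinuous kernel $p_s>0$, with $P_s1=1$, and it maps $\mathcal K_+$ into itself. For a nonnegative measure $m$, the function $P_sm$ is defined everywhere by means of the kernel. We shall often use the identity

$$P_su=u-s^2P_sLu, \tag{1.4}$$

which holds q.e. if $Lu$ is a difference of nonnegative measures in $H^{-1}$. The resolvent identity $(\ell^2-s^2)P_\ell P_s=\ell^2P_\ell-s^2P_s$ gives

$$s^2P_s\le\ell^2P_\ell,\qquad P_\ell P_s\le2P_\ell\qquad\text{for }\ell\ge2s. \tag{1.5}$$

Here and below, inequalities between operators refer to their kernels.

Let $\Gamma(t)=1+t^{2-n}$ if $n\ge3$, and $\Gamma(t)=1+\log^+(1/t)$ if $n=2$. Let $N$ be the first integer larger than $n/2$.

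**Proposition 1.3** *For $0<s\le1$ and $t=|x-y|/s$,*

$$C^{-1}s^{-n}\Gamma(t)e^{-Ct}\le p_s(x,y)\le Cs^{-n}\Gamma(t)e^{-t/C}. \tag{1.6}$$

*The upper bound holds also for the kernels of $P_s^k$, $k\le N$, and for $k=N$ the factor $\Gamma(t)$ can be omitted.*

**Proof.** By [2], the heat kernel of the periodic extension of $L$ lies between $C^{-1}\tau^{-n/2}e^{-C|x-y|^2/\tau}$ and $C\tau^{-n/2}e^{-|x-y|^2/(C\tau)}$ at time $\tau$. Insert these bounds in
$$P_s^k=\frac1{(k-1)!}\int_0^\infty\tau^{k-1}e^{-\tau}e^{-\tau s^2L}\,d\tau$$
and sum over the periods. ∎

In particular, for small $s$, any kernel which satisfies the upper bound in (1.6), with any constant, is dominated by $C'p_{C's}$ for a suitable $C'$. If $J_s$ is the operator with kernel $s^{-n}e^{-|x-y|/s}$, then

$$P_s^N\le CJ_{Cs},\qquad J_s\le CP_{Cs},\qquad J_sm(x)\le e^{|x-y|/s}J_sm(y)\quad(m\ge0). \tag{1.7}$$

**Proposition 1.4** *Let $A$ be Hölder continuous. Let $v_1,v_2\in H^1(B_1)\cap L^\infty(B_1)$ be continuous and nonnegative, with $v_1v_2=0$ and $Lv_j\le1$. Then there are $r_0>0$ and $C$, depending only on $n$, on $\alpha$, on the Hölder data of $A$, and on a bound for $v_1$, $v_2$, such that*
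$$\int_{B_r}\frac{|\nabla v_1|^2}{|x|^{n-2}}\,dx\ \int_{B_r}\frac{|\nabla v_2|^2}{|x|^{n-2}}\,dx\le Cr^4\qquad\text{for }r\le r_0 .$$

**Proof.** See [5] for the Laplacian and [17] for variable coefficients. ∎

The next lemma is a variant of results of [7] and [11].

**Lemma 1.5** *Let $f\in L^\infty(\mathbf T)$, and let $w_k\in\mathcal K$ converge in $L^1$ to $w_\mu$. Suppose that either $w_k=w_{\mu_k}$ and $u_k=R_{\mu_k}f$, or $w_k\in\mathcal K_+$ and $u_k=S_{w_k}f$. Then $u_k\to R_\mu f$ in $L^2$.*

**Proof.** Put $w=w_\mu$ and $u=R_\mu f$. Test the equation of $u$ with $w\varphi$, test the equation of $w$ with $u\varphi$, and subtract. This gives

$$\int A(w\nabla u-u\nabla w)\cdot\nabla\varphi+\int u\varphi=\int fw\varphi\qquad\forall\varphi\in C^\infty(\mathbf T). \tag{1.8}$$

In both cases $(w_k,u_k)$ satisfies (1.8), is bounded in $H^1\times H^1$, and $|u_k|\le\|f\|_\infty w_k$. By Rellich's theorem, every weak limit point of $\{u_k\}$ solves (1.8) and is bounded in modulus by $\|f\|_\infty w$.

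Let $v$ be the difference of two such solutions, and let $X=w\nabla v-v\nabla w$. The test function $v/(w+\delta)$ has gradient $(X+\delta\nabla v)/(w+\delta)^2$. Hence
$$\int\frac{v^2}{w+\delta}\le-\int\frac{\delta\,AX\cdot\nabla v}{(w+\delta)^2}\le C_f\int\frac{\delta w}{(w+\delta)^2}\,(|\nabla v|+|\nabla w|)\,|\nabla v| .$$
The last integral tends to $0$ with $\delta$ by dominated convergence, so $v=0$. ∎

## 2. The main results

We first study how $S_w$ depends on $w$. Given $w\in\mathcal K_+$ and $f\in L^\infty(\mathbf T)$, we use throughout the notation
$$\phi=\frac{S_wf}{w},\qquad \sigma=wA\nabla\phi\cdot\nabla\phi,\qquad Z=S_w(f^2),\qquad \Phi=\frac Zw .$$

**Lemma 2.1** *For every $G\in C^2(\mathbf R)$,*

$$L\big(wG(\phi)\big)+G(\phi)\,\nu_w+G''(\phi)\,\sigma=G(\phi)+(f-\phi)G'(\phi). \tag{2.1}$$

*Moreover*

$$2\int\sigma\le\int(2f\phi-\phi^2),\qquad\|\phi\|\le2\|f\|, \tag{2.2}$$

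$$\phi^2\le\Phi,\qquad LZ=f^2-\Phi\nu_w,\qquad\int\Phi\,d\nu_w=\|f\|^2. \tag{2.3}$$

**Proof.** Let $\zeta\in H^1\cap L^\infty$. Take $\eta=G'(\phi)\zeta/w$ in (1.3), test $Lw=1-\nu_w$ with $G(\phi)\zeta$, and add. The terms containing $A\nabla w\cdot\nabla\phi$ cancel by symmetry, and what remains is (2.1) tested with $\zeta$.

The choice $G(s)=s^2$, $\zeta=1$ gives (2.2). The first relation in (2.3) is Jensen's inequality for $K_x$. The other two follow from (2.1) with datum $f^2$ and $G(s)=s$. ∎

**Lemma 2.2** *Let $w',w''\in\mathcal K_+$ and $w=(1-t)w'+tw''$. Then*

$$\frac d{dt}\int fS_wf=\int(w''-w')(2f\phi-\phi^2-2\sigma). \tag{2.4}$$

*Consequently $\|S_{w''}-S_{w'}\|\le2\|w''-w'\|_\infty$, and*

$$\|R_\mu-S_{w_\mu+\delta}\|\le2\delta\qquad\text{for }\mu\in\mathcal M_0(\Omega),\ 0<\delta\le1. \tag{2.5}$$

**Proof.** The number $\int fS_wf$ is the maximum over $\eta$ of $\int\big(w(2f\eta-\eta^2)-w^2A\nabla\eta\cdot\nabla\eta\big)$. The maximizer $\phi$ depends smoothly on $t$ in $H^1$, and (2.4) follows. By (2.2),
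$$\int\big(|2f\phi-\phi^2|+2\sigma\big)\le2\int(2f\phi-\phi^2)^+\le2\|f\|^2 .$$
This gives the norm estimate, since the operators are symmetric. To obtain (2.5), apply it to $w_\mu+\delta$ and $w_\mu+\delta'$, and let $\delta'\to0$ using Lemma 1.5. ∎

The exponent in (0.4) comes from the following lemma.

**Lemma 2.3** *There is $\beta=\beta(n,\alpha)\in(0,1]$ such that every continuous $v\in H^1(\mathbf T)$ with $|v|\le2M$ and $Lv^\pm\le2$ satisfies*
$$v^+(x)\,v^-(y)\le C|x-y|^{2\beta}.$$
*If $A$ is Hölder continuous, this holds with $\beta=1$.*

**Proof.** Let $B_r=B_r(x)$ with $r\le1$, and put $M_\pm(r)=\sup_{B_r}v^\pm$ and $\Pi=M_+M_-$. One of the functions $v^\pm$, say $v^+$, vanishes on at least half of $B_{r/2}$. The weak Harnack inequality ([12], Theorem 8.18), applied to $M_+(r)-v^+$, gives $M_+(r/4)\le\theta M_+(r)+Cr^2$ with $\theta=\theta(n,\alpha)<1$. Therefore $\Pi(r/4)\le\theta\Pi(r)+Cr^2$. Iterating, we get $\Pi(r)\le Cr^{2\beta}$ whenever $4^{-2\beta}>\max\{\theta,1/16\}$.

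Now let $A$ be Hölder continuous and $r\le r_0$. By [12], Theorem 8.17,

$$M_\pm(r/4)\le C\Big(r^{-n}\int_{B_{r/2}}(v^\pm)^2\Big)^{1/2}+Cr^2. \tag{2.6}$$

Hence there is $\eta>0$ such that, if one of the sets $\{v^\pm>0\}$ fills at most a fraction $\eta$ of $B_{r/2}$, then $\Pi(r/4)\le\Pi(r)/32+Cr^2$.

In the opposite case, each of $v^\pm$ vanishes on a fraction $\eta$ of $B_{r/2}$. Then (2.6) and the Poincaré inequality give
$$M_\pm(r/4)\le\min\{2M,\,CI_\pm^{1/2}\}+Cr^2,\qquad I_\pm=\int_{B_r}|\nabla v^\pm(y)|^2\,|y-x|^{2-n}\,dy .$$
By Proposition 1.4 we have $I_+I_-\le Cr^4$, so that $\Pi(r/4)\le Cr^2$. Thus $\Pi(r/4)\le\Pi(r)/32+Cr^2$ in both cases, and iteration yields $\Pi(r)\le Cr^2$. ∎

From now on $\beta$ is the exponent of Lemma 2.3.

**Lemma 2.4** *For $w\in\mathcal K_+$, $f\in L^\infty(\mathbf T)$, and a.e. $x$, $y$,*

$$|\phi(x)-\phi(y)|^2\le C|x-y|^\beta\,\frac{\Phi(x)+\Phi(y)}{\sqrt{w(x)w(y)}} . \tag{2.7}$$

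**Proof.** Assume first that $w$ is continuous and $|f|\le1$. For convex $G\ge0$, (2.1) implies $L(wG(\phi))\le G(f)$. Approximating $(s-a)^\pm$ by smooth convex functions, we see that $v=w(\phi-a)$ satisfies the hypotheses of Lemma 2.3 for every $a\in[-1,1]$. The choice $a=(\phi(x)+\phi(y))/2$ gives
$$\sqrt{w(x)w(y)}\,|\phi(x)-\phi(y)|\le C|x-y|^\beta .$$

For general $w$, apply this to the continuous functions $P_{1/k}w\in\mathcal K_+$. Along a subsequence they converge to $w$ outside a null set, which is independent of $f$. They have a common positive lower bound, so the corresponding solutions of (1.3) converge uniformly to $\phi$, by De Giorgi's estimate. Taking the supremum over $|f|\le1$, we obtain
$$\|K_x-K_y\|_{L^1}\le C|x-y|^\beta\big(w(x)w(y)\big)^{-1/2}\qquad\text{for a.e. }x,y .$$
For an arbitrary bounded $f$, the Cauchy–Schwarz inequality gives
$$|\phi(x)-\phi(y)|^2\le\|K_x-K_y\|_{L^1}\int(K_x+K_y)f^2,$$
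and (2.7) follows. ∎

We can now prove the stability theorem. Its hypothesis does not require $w_{\mu_1}-w_{\mu_0}$ to be uniformly small.

**Theorem 2.5** *Let $\mu_0,\mu_1\in\mathcal M_0(\Omega)$, $w_j=w_{\mu_j}$, $\nu_j=\nu_{w_j}$, and $m=(\nu_0+\nu_1)/2$. Suppose that, for some $\varepsilon\in(0,1]$,*

$$|w_1-w_0|\le C_0\,\varepsilon^2P_\varepsilon m\qquad\text{a.e.} \tag{2.8}$$

*Then $\|R_{\mu_1}-R_{\mu_0}\|\le C\varepsilon^\beta$, where $C$ depends also on $C_0$.*

**Proof.** Let $\ell=\Lambda\varepsilon$, where $\Lambda\ge2$ is a large constant to be fixed in Steps 1 and 3. In Steps 1–3 the constants $c$, $C$ depend neither on $\Lambda$ nor on $C_0$. Since the operators $R_\mu$ are uniformly bounded, we may assume that $\ell$ is small.

Write $P=P_\ell$, $p=p_\ell$, and $\psi=w_1-w_0$. We replace $w_j$ by $w_j+2\ell^2$, which changes neither $\psi$ nor $\nu_j$. Define
$$\bar w=\frac{w_0+w_1}2,\qquad W=P\bar w,\qquad\Theta=\ell^2Pm .$$
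By (2.5), it is enough to prove that $\|S_{w_j}-S_W\|\le C\ell^\beta$ for $j=0,1$.

*Step 1: properties of $W$.* By (1.4) we have $W=\bar w+\Theta-\ell^2$ and $\nu_W=Pm$. Since $\bar w\ge2\ell^2$ and $W\ge2\ell^2$,

$$\Theta\le W,\qquad\bar w\le2W. \tag{2.9}$$

The first inequality holds everywhere, because $W$ is continuous and $\Theta$ is lower semicontinuous. As $\ell^2|LW|=|\bar w-W|\le W$, Harnack's inequality at scale $\ell$ gives

$$W(x)\le Ce^{C|x-y|/\ell}\,W(y). \tag{2.10}$$

We shall also need

$$W(z)\min\{1,\ell^np(z,x)\}\le CW(x). \tag{2.11}$$

In $B_\ell(z)$ this follows from (2.10). Outside this ball it follows from the comparison principle for $1+\ell^2L$: the function $W$ is a supersolution, $p(z,\cdot)$ is a solution, and $\ell^np(z,\cdot)\le C$ near $\partial B_\ell(z)$.

Fix $j\in\{0,1\}$ and $t\in(0,1)$, and put
$$w=(1-t)w_j+tW,\qquad\nu=\nu_w=(1-t)\nu_j+tPm .$$
By (2.8), (1.5) and (2.9) we have $|\psi|\le C_0\Theta$ and $P|\psi|\le2C_0\Lambda^{-2}W$. Hence $Pw_j\ge W/2$ if $\Lambda^2\ge2C_0$. Also $PW\ge W-\ell^2\ge W/2$, by (1.4). Therefore

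$$tW\le w\le4W,\qquad Pw\ge W/2,\qquad|W-w_j|\le\ell^2+(1+C_0)\Theta. \tag{2.12}$$

*Step 2: the measures $\lambda=m/W$ and $\lambda'=\nu/W$ satisfy, for every fixed $b\ge1$,*

$$\ell^2P_{b\ell}(\lambda+\lambda')\le C_b. \tag{2.13}$$

By (1.6), the quantity $\ell^{2-n}\int_{B_\ell(y)}\Gamma(|x-z|/\ell)\,dm(z)$ is at most $C\Theta(x)$ if $|x-y|\le2\ell$, and at most $C\Theta(y)$ otherwise. By (2.9) and (2.10) it follows that
$$\ell^{2-n}\int_{B_\ell(y)}\Gamma(|x-z|/\ell)\,d\lambda(z)\le C\qquad\text{for all }x,y .$$
Covering $\mathbf T$ by such balls with bounded overlap, and using the exponential decay in (1.6), we get (2.13) for $\lambda$. For $\lambda'$ it suffices to note that $\lambda'\le2\lambda+\ell^{-2}dx$.

*Step 3: for every bounded $f\ne0$ and every fixed $b\ge1$,*

$$\int P_{b\ell}Z\,d\lambda\le C_b\|f\|^2. \tag{2.14}$$

By (1.4) and (2.3), $P_sZ-Z=s^2P_s(\Phi\nu-f^2)$, and the measure $\Phi\nu-f^2$ has total variation at most $2\|f\|^2$. Thus, by symmetry and (2.13), replacing $Z$ by $P_{b\ell}Z$, or $P^kZ$ by $P^{k+1}Z$, changes its integral with respect to $\lambda$ or $\lambda'$ by at most $C_b\|f\|^2$.

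Choose $b_0$ so that $P^N\le CJ_{b_0\ell}$, and let $g=(J_{b_0\ell}Z)/W$. Using (1.7), and the inequality $Z/W\le4\Phi$ together with (2.3), we get
$$\int P_{b\ell}Z\,d\lambda\le\int P^NZ\,d\lambda+C_b\|f\|^2\le C\int g\,dm+C_b\|f\|^2,$$
$$\int g\,d\nu\le C\int P_{C\ell}Z\,d\lambda'\le C\int Z\,d\lambda'+C\|f\|^2\le C\|f\|^2 .$$
It remains to show that $\int g\,dm\le C\int g\,d\nu$.

By (1.7) and (2.10), $g(x)\le Ce^{C|x-y|/\ell}g(y)$. So (1.6) gives $Pg\ge cg$, and provides a constant $\theta\in(0,1)$ such that $cg\le P_sg\le Cg$ for all $s\le\theta\ell$. Take $\Lambda\ge1/\theta$ and put $\tilde g=P_{\theta\ell}g$. Then $|L\tilde g|\le C\ell^{-2}g$. Since $L\psi=\nu_0-\nu_1$, (2.8) yields
$$\Big|\int\tilde g\,d(\nu_0-\nu_1)\Big|=\Big|\int\psi\,L\tilde g\Big|\le CC_0\Lambda^{-2}\int P_\varepsilon g\,dm\le CC_0\Lambda^{-2}\int\tilde g\,dm .$$
We fix $\Lambda$ so large that the last factor $CC_0\Lambda^{-2}$ is at most $1$. Then $\int\tilde g\,d\nu_j\ge\frac12\int\tilde g\,dm$, hence $\int g\,d\nu_j\ge c\int g\,dm$. Moreover $\int g\,Pm\,dx=\int Pg\,dm\ge c\int g\,dm$. Since $\nu$ is a convex combination of $\nu_j$ and $Pm$, (2.14) is proved.

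*Step 4: conclusion.* By (2.4), (2.2) and (2.12),

$$\Big|\frac d{dt}\int fS_wf\Big|\le C\ell^2\|f\|^2+C\|\Theta\phi\|\,\|f\|+C\int\Theta\sigma. \tag{2.15}$$

We have $\phi^2\le Z/w$, $t\Theta\le w$, and $m\le M\lambda$. So (2.14) gives

$$\|\Theta\phi\|^2\le t^{-1}\int\Theta Z=t^{-1}\ell^2\int PZ\,dm\le Ct^{-1}\ell^2\|f\|^2. \tag{2.16}$$

To estimate $\int\Theta\sigma=\ell^2\int P\sigma\,dm$, apply $\ell^2P$ to (2.1) with $G(s)=(s-a)^2$ and discard the terms which have a favourable sign. For every $a\in\mathbf R$ we obtain

$$2\ell^2P\sigma\le P\big(w(\phi-a)^2\big)+\ell^2P\big(2f\phi-2af+a^2\big). \tag{2.17}$$

The left side is lower semicontinuous and the right side is continuous, so (2.17) holds at every point $z$. At the point $z$ we use the value
$$a=a(z)=\frac{P(w\phi)(z)}{Pw(z)} .$$
By Jensen's inequality and (2.12), $a^2\le2PZ/W$. Hence $\int a^2dm\le C\|f\|^2$, by (2.14). By the Cauchy–Schwarz inequality,
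$$\|\ell^2P(|a|m)\|^2\le\int\Theta\,\ell^2P(a^2m)\le C\ell^2\|f\|^2 .$$
The integral with respect to $m$ of the last term in (2.17) is therefore at most

$$2\|\Theta\phi\|\,\|f\|+2\|\ell^2P(|a|m)\|\,\|f\|+\ell^2\int a^2dm\le Ct^{-1/2}\ell\,\|f\|^2. \tag{2.18}$$

With our choice of $a$, the first term on the right of (2.17) is a weighted variance:
$$V(z)=\frac1{2Pw(z)}\iint p(z,x)\,p(z,y)\,w(x)\,w(y)\,|\phi(x)-\phi(y)|^2\,dx\,dy .$$
Put $k(x)=1+|x-z|/\ell$, so that $|x-y|^\beta\le\ell^\beta k(x)k(y)$. By (1.6) and the Cauchy–Schwarz inequality, $\int p(z,y)k(y)\sqrt{w(y)}\,dy\le C\sqrt{Pw(z)}$. Lemma 2.4, the symmetry in $x$ and $y$, and (2.12) now give
$$V(z)\le\frac{C\ell^\beta}{\sqrt{Pw(z)}}\int p(z,x)\,k(x)\,\frac{Z(x)}{\sqrt{w(x)}}\,dx\le\frac{C\ell^\beta}{\sqrt t\;W(z)}\int p(z,x)\,k(x)\sqrt{\frac{W(z)}{W(x)}}\;Z(x)\,dx .$$
By (2.11), the kernel which multiplies $Z(x)$ in the last integral is at most $Ck\max\{p,(\ell^{-n}p)^{1/2}\}$. This satisfies an upper bound of the form (1.6), so it is dominated by $Cp_{b\ell}$ for some constant $b$. Thus $V\le C\ell^\beta t^{-1/2}(P_{b\ell}Z)/W$, and (2.14) gives
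$$\int V\,dm\le C\ell^\beta t^{-1/2}\|f\|^2 .$$

Together with (2.16) and (2.18), this shows that the right side of (2.15) is at most $C\ell^\beta t^{-1/2}\|f\|^2$. Integration over $t\in(0,1)$ completes the proof. ∎

We turn to the construction of the holes. Let
$$Q_h^i=\{x:\ i_k/h\le x_k<(i_k+1)/h,\ k=1,\dots,n\},$$
and let $I_h$ be the set of indices with $Q_h^i\subset\subset\Omega$. The centres $x_h^i$ and the annuli $U_h^i$ are as in the introduction, and $D_h^i=\overline B_{1/(4h)}(x_h^i)$.

For $r=(r_i)\in[0,1/(4h)]^{I_h}$, let $E(r)$ be the union of the balls $\overline B_{r_i}(x_h^i)$ with $r_i>0$, and let $w^r=R_{E(r)}1$. In the next two proofs we put $\varepsilon=1/h$ and drop the index $h$.

**Lemma 2.6** *For every $\mu\in\mathcal M_0(\Omega)$ and every $h$ there exists $r$ such that*

$$F_i(r):=\operatorname*{ess\,inf}_{U_h^i}\,(w^r-w_\mu)=0\qquad\forall i\in I_h. \tag{2.19}$$

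*For any such $r$ we have $w^r\ge w_\mu$ a.e. outside $\bigcup_{i\in I_h}D_h^i$.*

**Proof.** We first check that $F_i$ is continuous. Let $r^k\to r$. Every weak limit of functions in $H^1_0(\Omega\setminus E(r^k))$ vanishes a.e. in $E(r)$, and so belongs to $H^1_0(\Omega\setminus E(r))$. Conversely, points have capacity zero. Hence the functions in $C_0^\infty(\Omega\setminus E(r))$ which vanish near all the centres are dense in $H^1_0(\Omega\setminus E(r))$, and each of them belongs to $H^1_0(\Omega\setminus E(r^k))$ for large $k$. It follows that $w^{r^k}\to w^r$ in $L^2$.

The functions $w^{r^k}$ are equicontinuous on $\overline{U^i}$. This follows from the interior Hölder estimate when $r_i^k\le\varepsilon/8$, and from the boundary estimate under a uniform exterior cone condition otherwise ([12], Chapter 8). The convergence is therefore uniform on $\overline{U^i}$, and $F_i$ is continuous.

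Consider the map which sends each $r_i$ to the projection of $r_i+F_i(r)$ onto $[0,\varepsilon/4]$. By Brouwer's theorem it has a fixed point $r$. At this point $F_i\ge0$ if $r_i>0$, and $F_i\le0$ if $r_i<\varepsilon/4$. If $r_i=\varepsilon/4$, then $w^r$ is continuous near $D^i$ and vanishes on $D^i$, so again $F_i\le0$.

Let $\psi=w^r-w_\mu$. Let $\zeta$ be equal to $0$ on the balls $D^i$ with $r_i>0$, and to $\psi^-$ elsewhere. Since $\psi^-=0$ on the corresponding annuli $U^i$, we have $\zeta\in H^1_0(\Omega\setminus E(r))$. In $\Omega\setminus E(r)$ we have $L\psi=\nu_{w_\mu}\ge0$, so
$$0\le\int A\nabla\psi\cdot\nabla\zeta=-\int A\nabla\zeta\cdot\nabla\zeta .$$
Thus $\zeta=0$, and $F_i\ge0$ for every $i$. This proves (2.19). The last argument applies to any solution of (2.19) and gives the final assertion. ∎

**Lemma 2.7** *Let $h$ be large and let $r$ satisfy (2.19). Put $\psi=w^r-w_\mu$, $\nu=\nu_{w_\mu}$, and $\tilde\nu=\nu_{w^r}$. Then*

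$$\|\psi\|_{L^1}\le Ch^{-2}+M\,\Big|\Omega\setminus\bigcup_{i\in I_h}Q_h^i\Big| . \tag{2.20}$$

*If $\Omega$ satisfies the capacity density condition, then*

$$|\psi|\le Ch^{-2}P_{C/h}(\nu+\tilde\nu)\qquad\text{a.e.} \tag{2.21}$$

**Proof.** Write $P=P_\varepsilon$. Note that $L\psi=\nu-\tilde\nu$, and that $\tilde\nu=0$ in $\Omega\setminus E(r)$.

By Lemma 2.6, $\psi^-$ vanishes outside the balls $D^i$. In $B=B_{\varepsilon/3}(x^i)$ we have $\psi^-\in H^1_0(B)$ and $L(-\psi)\le\tilde\nu$. So $\psi^-$ is bounded in $B$ by the Green potential of $\tilde\nu$. The Green function of $L$ in $B$ is at most $C\varepsilon^{2-n}\Gamma(|x-y|/\varepsilon)$ (see [16]). By (1.6) we conclude that

$$\psi^-\le C\varepsilon^2P\tilde\nu. \tag{2.22}$$

We claim that

$$\varepsilon^{-n}\int_{Q^i}\psi^+\le C\varepsilon^2J_{C\varepsilon}\tilde\nu(x^i) \tag{2.23}$$

for all $i\in I_h$, and for all the cubes of $\mathbf T$ under the capacity density condition.

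Suppose first that $i\in I_h$ and $r_i\le\varepsilon/8$. By (1.4) and (2.22),
$$P\psi^+=P\psi+P\psi^-\le\psi+C\varepsilon^2(P+P^2)\tilde\nu .$$
On $U^i$ the left side is at least $c\varepsilon^{-n}\int_{Q^i}\psi^+$. The annulus $U^i$ has distance at least $\varepsilon/8$ from the support of $\tilde\nu$, so Proposition 1.3 gives $(P+P^2)\tilde\nu\le CJ_{C\varepsilon}\tilde\nu(x^i)$ on $U^i$. Since the essential infimum of $\psi$ on $U^i$ is zero, (2.23) follows.

In the remaining cases, either $r_i>\varepsilon/8$, or $\overline{Q^i}$ contains a point outside $\Omega$. In both there are a point $y\in\overline{Q^i}$ and a compact set $K\subseteq\overline B_\varepsilon(y)$ such that $w^r=0$ q.e. on $K$ and $\operatorname{cap}(K,B_{2\varepsilon}(y))\ge c\varepsilon^{n-2}$.

Let $\omega$ be the harmonic capacitary distribution of $K$ in $B_{2\varepsilon}(y)$, normalized to have mass one. Its Green potential in that ball is at most $C\varepsilon^{2-n}$. Hence, by (1.6), $P\omega(x)\le C\varepsilon^{-n}e^{-|x-x^i|/(C\varepsilon)}$ for all $x$. By (1.4) we have $Pw^r\le\varepsilon^2P\tilde\nu$ q.e. on $K$. Consequently
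$$c\varepsilon^{-n}\int_{Q^i}w^r\le\int Pw^r\,d\omega\le\varepsilon^2\int P\omega\,d\tilde\nu\le C\varepsilon^2J_{C\varepsilon}\tilde\nu(x^i).$$
As $\psi^+\le w^r$, the claim is proved.

To obtain (2.20), integrate (2.22), sum (2.23) over $I_h$, and recall that $\tilde\nu(\mathbf T)=|\mathbf T|$.

Finally, (1.4) gives $\psi\le P\psi+\varepsilon^2P\nu$, and hence
$$\psi\le P^N\psi^++\varepsilon^2\sum_{k=1}^NP^k\nu .$$
If (2.23) holds for all the cubes, then (1.7) implies
$$P^N\psi^+(x)\le C\varepsilon^2\sum_ie^{-|x-x^i|/(C\varepsilon)}J_{C\varepsilon}\tilde\nu(x^i)\le C'\varepsilon^2J_{C'\varepsilon}\tilde\nu(x).$$
All the kernels which appear here and in (2.22) are dominated by $Cp_{C\varepsilon}$, and (2.21) follows. ∎

The main theorem is now a direct consequence.

**Theorem 2.8** *Let $\Omega$ be a bounded open set, and let $\mu$ be any measure in $\mathcal M_0(\Omega)$. For every $h$ let $E_h=E(r)$, where $r$ is a solution of (2.19). Then:*

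*(i) $\{\infty_{E_h}\}$ $\gamma^L$-converges to $\mu$;*

*(ii) if $\Omega$ satisfies the capacity density condition, then*
$$\|R_{E_h}-R_\mu\|\le Ch^{-\beta}\qquad\text{for every }h,$$
*where $\beta=\beta(n,\alpha)>0$ and $C=C(n,\alpha,\kappa,\operatorname{diam}\Omega)$;*

*(iii) if, in addition, $A$ is Hölder continuous, then*
$$\|R_{E_h}-R_\mu\|\le Ch^{-1}\qquad\text{for every }h,$$
*where $C$ depends also on the Hölder exponent and norm of $A$, but not on $\mu$.*

**Proof.** The right side of (2.20) tends to zero. So Lemma 1.5 gives $R_{E_h}f\to R_\mu f$ in $L^2$ for bounded $f$. Such functions are dense in $H^{-1}(\Omega)$, and the operators are uniformly bounded from $H^{-1}(\Omega)$ to $H^1_0(\Omega)$. This proves (i).

For large $h$, (2.21) is hypothesis (2.8) with $\varepsilon=C/h$, and Theorem 2.5 gives (ii) and (iii). For bounded $h$ the estimates are trivial. ∎

By the min–max principle, the reciprocals of the $k$-th eigenvalues of (0.1) and (0.2) differ by at most $Ch^{-\beta}$, uniformly in $k$ and $\mu$.

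**Remark 2.9** As long as the holes lie in the cubes $Q_h^i\subset\subset\Omega$, no algebraic rate holds for all open sets. Let $\rho_h=1/\log(h+2)$ and $\Sigma_h=\{1-\rho_h<|x|<1\}$. Choose a finite subset of $\Sigma_h$ which meets every cube $Q_h^i$ that intersects $\Sigma_h$. Let $\Omega$ be the unit ball with all these finite sets removed, and let $\mu=\infty_\Omega$. Then $R_\mu=0$. The holes do not meet $\Sigma_h$, and the removed points form a set of capacity zero. Hence $\|R_{E_h}-R_\mu\|\ge c\rho_h^2$.

On the other hand, for an arbitrary $\Omega$ one may apply Theorem 2.8 in a ball $\Omega'\supset\Omega$ to the measure $\mu+\infty_{\Omega'\setminus\Omega}$. The domains $\Omega'\setminus E_h$ then approximate (0.1) with the rates in (ii) and (iii).

It remains to prove the lower bounds. Let $\mathcal B_\varepsilon$ be the class of finite unions of closed balls, of arbitrary radii, such that no open ball of radius $\varepsilon$ contains more than $3^n$ of their centres. Every union of balls with at most one centre in each cube $Q_h^i$ belongs to $\mathcal B_{1/h}$.

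The idea is that such a set cannot imitate a thin wall: it is either too thick or too permeable. In the rest of the paper the constants may depend on all the fixed data, but not on $\varepsilon$ or $E$.

**Lemma 2.10** *Let $A$ be continuous in a ball $U$ with centre $x^0$. Let $e\in C^1(\overline U)$ satisfy $e(x^0)=0$ and $\nabla e(x^0)\ne0$, and let $C_1\ge0$. There are $c,\varepsilon_0>0$ with the following property. If $\varepsilon\le\varepsilon_0$, $E\in\mathcal B_\varepsilon$, $v,\bar v\in H^1(U)$, $v=0$ a.e. in $E\cap U$, and $|L\bar v|\le C_1$ in $U\setminus E$, then*

$$\int_U\Big(|v-e|^2+|\nabla(v-e)|^2+|\nabla(\bar v-|v|)|^2\Big)\,dx\ge c\varepsilon. \tag{2.24}$$

**Proof.** Suppose that the left side is $o(\varepsilon)$ along a sequence $\varepsilon\to0$. We may assume that $x^0=0$ and $\partial_1e(0)>0$. Choose a box $[-2a,2a]\times[-b,b]^{n-1}\subset U$ in which $\partial_1e>0$, and in which $\pm e>0$ for $x_1=\pm a$.

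The box contains at least $c\varepsilon^{1-n}$ disjoint columns $(-2a,2a)\times q$, where $q$ is an $(n-1)$-dimensional cube of side $\varepsilon$. On one of these columns the integral in (2.24) is $o(\varepsilon^n)$. The mean value of $v$ on $(s-\varepsilon/2,s+\varepsilon/2)\times q$ is continuous in $s$ and differs from that of $e$ by $o(1)$. So it vanishes for some $s\in(-a,a)$.

Let $z_\varepsilon$ be the centre of this cube. Along a subsequence $z_\varepsilon\to z$, and $\xi=\nabla e(z)\ne0$. On $Q=(-\frac12,\frac12)^n$ define $v_\varepsilon(y)=v(z_\varepsilon+\varepsilon y)/\varepsilon$, and define $\bar v_\varepsilon$ in the same way. Then $\nabla v_\varepsilon\to\xi$ in $L^2(Q)$ and $v_\varepsilon$ has mean zero, so $v_\varepsilon\to\xi\cdot y$ in $H^1(Q)$. Consequently $\nabla\bar v_\varepsilon\rightharpoonup\nabla|\xi\cdot y|$ weakly in $L^2(Q)$.

Since $\nabla v_\varepsilon=0$ a.e. in the rescaled holes, their volume in $Q$ tends to zero. Hence the rescaled balls which meet $\frac12Q$ have radii tending to zero. Their number is then bounded, by the definition of $\mathcal B_\varepsilon$, and along a subsequence they shrink to a finite set.

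Passing to the limit in the equation of $\bar v_\varepsilon$, we find that $\operatorname{div}\big(A(z)\nabla|\xi\cdot y|\big)=0$ in $\frac12Q$ outside a finite set. This is absurd, because that distribution is a positive multiple of the surface measure on $\{\xi\cdot y=0\}$. ∎

**Theorem 2.11** *Let $\Omega$ be any nonempty bounded open set.*

*(i) If $A$ is Hölder continuous, there exist $\mu\in\mathcal M_0(\Omega)$ and $c>0$ such that*
$$\|R_E-R_\mu\|\ge c\,\varepsilon\qquad\text{for all small }\varepsilon\text{ and all }E\in\mathcal B_\varepsilon .$$

*(ii) For every $\alpha\in(0,1)$ there exist a measurable symmetric matrix $A$ satisfying (1.1), a measure $\mu\in\mathcal M_0(\Omega)$, and $c>0$ such that*
$$\|R_E-R_\mu\|\ge c\,\frac{\varepsilon^{2\sqrt\alpha}}{|\log\varepsilon|}\qquad\text{for all small }\varepsilon\text{ and all }E\in\mathcal B_\varepsilon .$$

**Proof.** Let $e\in H^1_0(\Omega)\cap C(\Omega)$ be such that $f=Le\in L^\infty(\Omega)$. Put $\mu=\infty_{\{e=0\}}$ and $\bar f=f\operatorname{sign}e$. Then $R_\mu f=e$ and $R_\mu\bar f=|e|$.

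Let $v=R_Ef$, $\bar v=R_E\bar f$, and $\eta=\|R_E-R_\mu\|$. Both $\|v-e\|$ and $\|\bar v-|e|\,\|$ are at most $\eta\|f\|$. The equations of $e$, $v$, $\bar v$ give
$$\int A\nabla(v-e)\cdot\nabla(v-e)=\int f(e-v),$$
$$\int A\nabla(\bar v-|v|)\cdot\nabla(\bar v-|v|)=\int\bar f\bar v-2\int\bar f|v|+\int fv .$$
Each of the last three integrals differs from $\int fe=\int\bar f|e|$ by at most $\eta\|f\|^2$. Using also the Poincaré inequality, we obtain

$$\|v-e\|_{H^1}^2+\|\nabla(\bar v-|v|)\|^2\le C\eta. \tag{2.25}$$

To prove (i), let $R_0$ be the operator corresponding to the zero measure. The quotient $R_0x_1/R_01$ is of class $C^1$ in $\Omega$ ([12], Section 8.11). It is not constant in any ball, since $x_1$ is not. Choose a point $x^0$ at which its gradient does not vanish, and let $a$ be its value there. Then $e=R_0(x_1-a)$ satisfies $e(x^0)=0$ and $\nabla e(x^0)\ne0$. Now (2.24) and (2.25) give $\eta\ge c\varepsilon$.

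To prove (ii), assume that $0\in\Omega$. Write $x=(x',x'')\in\mathbf R^2\times\mathbf R^{n-2}$, and let $(\rho,\vartheta)$ be polar coordinates for $x'$. Let $A$ have eigenvalue $\alpha$ in the angular direction and eigenvalue $1$ in the directions orthogonal to it. With $\tau=\sqrt\alpha$, the function $e_0=\rho^\tau\cos\vartheta$ is a weak solution of $Le_0=0$. Take $e=\chi_1(\rho)\chi_2(x'')e_0$, where the cut-off functions have small supports and are equal to $1$ near the origin. Then $f=Le$ is bounded and vanishes near the origin.

Let $\varepsilon_0$ be given by Lemma 2.10 for $e_0$, with $U=B_{1/2}((0,1,0,\dots,0))$ and $C_1=0$. Put $\delta=\varepsilon/\varepsilon_0$, and consider the disjoint balls $(0,z'')+\delta U$, where $z''\in\delta\mathbf Z^{n-2}$ lies in a small fixed neighbourhood of $0$. There are at least $c\delta^{2-n}$ of them, and they are contained in $\{\rho<2\delta\}$.

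The matrix $A$ is invariant under dilations and under translations in $x''$, and $e_0$ is homogeneous of degree $\tau$. After rescaling, Lemma 2.10 shows that on each of these balls the integral of
$$\delta^{-2}|v-e|^2+|\nabla(v-e)|^2+|\nabla(\bar v-|v|)|^2$$
is at least $c\delta^{n-2+2\tau}$. Integration along the rays in the planes $x''=\text{const}$ gives
$$\delta^{-2}\int_{\{\rho<2\delta\}}g^2\le C|\log\delta|\,\|\nabla g\|^2\qquad\forall g\in H^1_0(\Omega).$$
Summing over the balls, and using this inequality for $g=v-e$ together with (2.25), we obtain $c\delta^{2\tau}\le C\eta\,|\log\delta|$. This proves (ii). ∎

## References

[1] ALT H.W., CAFFARELLI L.A., FRIEDMAN A.: Variational problems with two phases and their free boundaries. *Trans. Amer. Math. Soc.* **282** (1984), 431–461.

[2] ARONSON D.G.: Bounds for the fundamental solution of a parabolic equation. *Bull. Amer. Math. Soc.* **73** (1967), 890–896.

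[3] BIROLI M., TCHOU N.: Relaxation for Dirichlet problems involving a Dirichlet form. *Z. Anal. Anwend.* **19** (2000), 203–225.

[4] BRAIDES A., MALUSA A.: Approximation of relaxed Dirichlet problems. *Calculus of Variations, Homogenization and Continuum Mechanics (Marseille, 1993)*, World Scientific (1994).

[5] CAFFARELLI L.A., JERISON D., KENIG C.E.: Some new monotonicity theorems with applications to free boundary problems. *Ann. of Math.* **155** (2002), 369–404.

[6] CIORANESCU D., MURAT F.: Un terme étrange venu d'ailleurs I & II. *Collège de France Seminar*, Vols. II & III, Research Notes in Mathematics, Pitman, **60** (1982), 98–138, and **70** (1983), 154–178.

[7] DAL MASO G., GARRONI A.: New results on the asymptotic behaviour of Dirichlet problems in perforated domains. *Math. Models Methods Appl. Sci.* **4** (1994), 373–407.

[8] DAL MASO G., MALUSA A.: Approximation of relaxed Dirichlet problems by boundary value problems in perforated domains. *Proc. Roy. Soc. Edinburgh Sect. A* **125** (1995), 99–114; arXiv:funct-an/9303004.

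[9] DAL MASO G., MOSCO U.: Wiener criteria and energy decay for relaxed Dirichlet problems. *Arch. Rational Mech. Anal.* **95** (1986), 345–387.

[10] DAL MASO G., MOSCO U.: Wiener's criterion and Γ-convergence. *Appl. Math. Optim.* **15** (1987), 15–63.

[11] DAL MASO G., TOADER R.: Limits of Dirichlet problems in perforated domains: a new formulation. *Rend. Istit. Mat. Univ. Trieste* **26** (1994), 339–360.

[12] GILBARG D., TRUDINGER N.S.: Elliptic partial differential equations of second order. Second edition, Springer-Verlag, Berlin, 1983.

[13] ISHIDA H.: Convergence rate of Dirichlet Laplacians on domains with holes to the Schrödinger operator with $L^p$ potential. arXiv:2312.08620.

[14] KACIMI H., MURAT F.: Estimation de l'erreur dans des problèmes de Dirichlet où apparaît un terme étrange. *Partial Differential Equations and the Calculus of Variations*, Birkhäuser, Boston (1989), 661–696.

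[15] KHRABUSTOVSKYI A., POST O.: Operator estimates for the crushed ice problem. *Asymptot. Anal.* **110** (2018), 137–161.

[16] LITTMAN W., STAMPACCHIA G., WEINBERGER H.F.: Regular points for elliptic equations with discontinuous coefficients. *Ann. Scuola Norm. Sup. Pisa* **17** (1963), 43–77.

[17] MATEVOSYAN N., PETROSYAN A.: Almost monotonicity formulas for elliptic and parabolic operators with variable coefficients. *Comm. Pure Appl. Math.* **64** (2011), 271–311.

[18] SATO N.: Asymptotic analysis of Dirichlet problems in supercritically perforated domains via quantification by torsional rigidity. arXiv:2610.33621.
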